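# Random graphs with an arbitrary degree sequence: optimal coupling, graph limits and enumeration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chatterjee, Diaconis and Sly found the graph limit of a uniformly random dense graph with given degrees, provided the degree profile lies in the interior of the Erdős–Gallai region. We remove this hypothesis and obtain the optimal rate of convergence. More generally, for every graphical sequence with $n$ vertices and $M$ edges, we couple the uniform graph with the independent-edge $\beta$-model so that the two differ in $O(\sqrt{nM}+n)$ edges. This order is optimal at every density $M\ge n$. The main step determines the number of graphs with any given degree sequence up to a factor $e^{O(n)}$. It proves a conjecture of Mehrdad in a stronger form.

## 1. Introduction

Throughout, $c$ and $C$ are positive absolute constants whose values may change. A graph on $[n]$, $n\ge2$, is identified with its edge set and with the indicator vector of that set.

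Let $d=(d_1,\dots,d_n)$ be graphical and put $M=\frac12\sum d_i$. Let $N(d)$ be the number of simple graphs with degrees $d$. Let $G$ be a uniformly random such graph, with adjacency matrix $A$. Let $D(d)$ be the number of loopless digraphs in which vertex $i$ has in-degree and out-degree $d_i$; here 2-cycles are allowed and repeated arcs are not.

Put $h(t)=-t\log t-(1-t)\log(1-t)$ and $S(x)=\sum_e h(x_e)$. Let $p$ be the unique maximizer of $S$ on
$$\mathcal K(d)=\Big\{x\in[0,1]^{\binom{[n]}2}:\ \sum_{j\ne i}x_{ij}=d_i\text{ for all }i\Big\}.$$
Let $P=(p_{ij})$ be the corresponding symmetric matrix with zero diagonal. The *$\beta$-model* is the random graph $B$ containing each pair $e$ independently with probability $p_e$. Set
$$v_e=p_e(1-p_e),\qquad \sigma_i^2=\sum_{j\neq i}v_{ij},\qquad V=\sum_e v_e\le M,\qquad \pi(d)=\mathbb P(\deg B=d).$$

For a matrix $X$, let $\|X\|_{\rm cut}=\max_{Y,Z\subseteq[n]}|\sum_{i\in Y,j\in Z}X_{ij}|$.

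A *graphon* is a symmetric measurable function $W:[0,1]^2\to[0,1]$, taken up to null sets. Its degree function is $\deg W(x)=\int W(x,y)\,dy$, and its entropy is $S(W)=\iint h(W)$. We write $\|W\|_\square=\sup_{Y,Z}|\int_{Y\times Z}W|$ for the cut norm. Convergence in this norm implies convergence of all homomorphism densities. The step graphons of $G$ and $P$ are denoted by $W_G$ and $W_P$. Both have degree function $f_d(x)=d_{\lceil nx\rceil}/n$.

Finally, let $\psi(s)=e^s/(1+e^s)$. A graphon is *logistic* if it equals $U_\beta(x,y)=\psi(\beta(x)+\beta(y))$ for some measurable $\beta:[0,1]\to\mathbb R$.

### Previous results

Chatterjee, Diaconis and Sly [4, Theorem 1.1] assume that the sorted degrees converge to a profile $f$, that the largest and smallest normalized degrees converge to $f(0)$ and $f(1)$, and that $f$ lies in the interior of the set of possible profiles. They prove that $G$ converges almost surely to a logistic graphon with degree function $f$. They give no rate.

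Barvinok and Hartigan [2] treat *tame* sequences, those with $\delta\le p_{ij}\le1-\delta$ for a fixed $\delta>0$. They obtain an asymptotic formula for $N(d)$ and the bound $\|W_G-W_P\|_\square=O(n^{-1/2}\log n)$. Isaev and McKay [8] give further estimates in the tame case.

For regular sequences, bounds of optimal order on $\|A-P\|_{\rm cut}$ follow from eigenvalue estimates; see [15] and its references. Couplings by containment are known under restrictions on the degrees [6, 7].

To my knowledge, the strongest results for general sequences are those of Mehrdad [10]. He proves
$$N(d)\ge\sqrt{D(d)}\,\exp\big(-Cn\log n\,\log(2+M/n)\big),\tag{1}$$
and his main conjecture is that the factor $\log n$ can be deleted. For strictly graphical $d$ with $M\gg n\log n\log(2+M/n)$, he deduces that $\|A-P\|_{\rm cut}=o(M)$ in probability. In [11] he identifies the rank-one limit when $n\ll M\ll n^2$ and the degrees, divided by their mean, converge in $L^1$.

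### New results

**Theorem 1 (coupling).** *For every graphical $d$, the graphs $G$ and $B$ can be coupled so that*
$$\mathbb P\Big(|G\triangle B|>C\big(\sqrt{nV}+n\big)\Big)\le e^{-n}.$$
*Moreover, each of the following bounds holds with probability at least $1-2e^{-n}$:*
$$\|A-P\|_{\rm cut}\le C\big(\sqrt{nV}+n\big),\qquad \|A-P\|_{\rm op}\le C\sqrt n.$$

Thus $G$ and $B$ can be made to share all but $o(M)$ edges as soon as the average degree tends to infinity. No other hypothesis is needed. This is much stronger than closeness in cut norm: two independent copies of $G(n,\frac12)$ are close in cut norm but differ on about half of all pairs.

Let $\mathcal D\subset L^1[0,1]$ be the set of degree functions of graphons.

**Theorem 2 (graph limits).**

*(a) The set $\mathcal D$ is closed. For each $f\in\mathcal D$ there is a unique graphon $W_f$ of maximum entropy with degree function $f$. It is also the only $L^1$-limit of logistic graphons with degree function $f$. For all $f,g\in\mathcal D$,*
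$$\|W_f-W_g\|_1\le4\|f-g\|_1^{1/2}.$$

*(b) For every graphical $d$ and every $f\in\mathcal D$, with probability at least $1-2e^{-n}$,*
$$\|W_G-W_f\|_\square\le Cn^{-1/2}+4\|f_d-f\|_1^{1/2}.$$

*(c) For each $n$, let $G_n$ be uniform with graphical degree sequence $d^n$. If $f_{d^n}\to f$ in $L^1$, then $G_n\to W_f$ almost surely. In particular, $(G_n)$ almost surely has a graph limit if and only if the empirical distribution of the numbers $d^n_i/n$ converges weakly.*

Under the hypotheses of [4], the limit found there is logistic, so it equals $W_f$. On the boundary, $W_f$ need not be logistic. For example, let $f=\frac34$ on $[0,\frac12]$ and $f=\frac14$ elsewhere. Taking $\beta=\pm K$ on the two halves and letting $K\to\infty$ shows that $W_f$ is the block graphon $\left(\begin{smallmatrix}1&1/2\\1/2&0\end{smallmatrix}\right)$.

**Theorem 3 (enumeration).** *For every graphical $d$,*
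$$c^n\prod_{i=1}^n(1+\sigma_i^2)^{-1/2}\ \le\ \pi(d)=N(d)\,e^{-S(p)}\ \le\ 4^n\prod_{i=1}^n(1+\sigma_i^2)^{-1/2},$$
*and $c^n\sqrt{D(d)}\le N(d)\le C^n\sqrt{D(d)}$.*

This removes both logarithms from (1), and so proves the main conjecture of [10]. The lower bound on $\pi(d)$ is the "volume bound" that [10] reports in the sparse range and lists as open in general.

Section 6 shows that the rates in Theorems 1 and 2 are optimal.

### Method

As in [10], we compare pairs of graphs with digraphs. A new double count (Lemma 8) and an economical encoding of a switch from [10] (Lemma 9) reduce the loss to $C^n$.

The two bounds on $\pi(d)$ then match closely enough to show that $G$, after a little random noise, has density $e^{O(n)}$ with respect to $B$. Integrating over the noise level gives the coupling. A separate monotonicity argument gives the continuity of $f\mapsto W_f$ up to the boundary.

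## 2. Preliminary estimates

The first lemma is known [2, 10]. We include the proof because entries of $p$ may equal $0$ or $1$. Put $F=\{e:0<p_e<1\}$.

**Lemma 4.** *Every graph $\Gamma$ with degrees $d$ satisfies $\mathbb P(B=\Gamma)=e^{-S(p)}$. Hence $\pi(d)=N(d)e^{-S(p)}$, and $G$ has the law of $B$ conditioned on $\deg B=d$.*

*Proof.* Let $x\in\mathcal K(d)$. If $x_e\ne p_e$ for some $e\notin F$, then $t\mapsto S(p+t(x-p))$ has right derivative $+\infty$ at $0$, contradicting maximality. So $x=p$ outside $F$, and $p+t(x-p)\in\mathcal K(d)$ for small $t$ of either sign. Differentiating at $t=0$ gives
$$\sum_{e\in F}(x_e-p_e)\log\frac{p_e}{1-p_e}=0.$$
For $x=\Gamma$ it follows that
$$\log\mathbb P(B=\Gamma)=\sum_{e\in F}\big[x_e\log p_e+(1-x_e)\log(1-p_e)\big]=-S(p).\qquad\square$$

**Lemma 5.** *Let $Z$ be a finite sum of independent Bernoulli variables, with variance $a$.*

*(i) $\mathbb P(Z=k)\le\sqrt{2/(1+a)}$ for every $k$.*

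*(ii) If $k=\mathbb EZ$ is an integer, then $\mathbb P(Z=k)\ge1/(6\sqrt{1+a})$.*

*Proof.* Assume $a>0$, the other case being trivial. For $|\theta|\le\pi$ we have $|\mathbb Ee^{i\theta Z}|\le e^{-a(1-\cos\theta)}\le e^{-2a\theta^2/\pi^2}$. Fourier inversion gives $\mathbb P(Z=k)\le\min(1,a^{-1/2})$, which implies (i).

By Darroch's theorem [5], an integer mean of such a sum is a mode. By Chebyshev's inequality, the integers within $2\sqrt a$ of $k$ carry mass at least $3/4$. There are at most $4\sqrt a+1\le\sqrt{17(1+a)}$ of them. This gives (ii). $\square$

The next proof uses a random ordering, in the manner of Radhakrishnan [13].

**Lemma 6.** *Let $X_{ij}=X_{ji}$, $1\le i<j\le n$, be independent Bernoulli variables, possibly constant. Put $a_{ij}=\operatorname{Var}X_{ij}$ and $a_i=\sum_{j\ne i}a_{ij}$. For any signs $s_{ij}=\pm1$, not necessarily symmetric, and any $z\in\mathbb R^n$,*
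$$\mathbb P\Big(\sum_{j\ne i}s_{ij}X_{ij}=z_i\text{ for all }i\Big)\le4^n\prod_i(1+a_i)^{-1/2}.$$

*Proof.* Fix distinct $\xi_1,\dots,\xi_n\in[0,1]$ and put $b_i=\sum_{j:\xi_j<\xi_i}a_{ij}$. Visit the vertices in decreasing order of $\xi_i$. At vertex $i$, reveal the variables $X_{ij}$ with $\xi_j<\xi_i$; the other variables at $i$ are already known.

Since $-X=(1-X)-1$, Lemma 5(i) bounds the conditional probability of the $i$th equation by $\sqrt{2/(1+b_i)}$. So the probability in the statement is at most $2^{n/2}\prod_i(1+b_i)^{-1/2}$.

Now choose the $\xi_i$ independently and uniformly. Since $a_{ij}\le1$, concavity gives $1-e^{-ta_{ij}}\ge a_{ij}(1-e^{-t})$ for $t\ge0$. Hence
$$\mathbb E[e^{-tb_i}\mid\xi_i=u]=\prod_{j\neq i}\big(1-u(1-e^{-ta_{ij}})\big)\le e^{-ua_i(1-e^{-t})}.$$
Multiplying by $e^{-t}$ and integrating over $t>0$ gives
$$\mathbb E\Big[\frac1{1+b_i}\,\Big|\,\xi_i=u\Big]\le\int_0^1e^{-ua_iy}\,dy\le\frac2{1+ua_i}\le\frac2{u(1+a_i)}.$$
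By Jensen's inequality,
$$\mathbb E\log\frac{1+a_i}{1+b_i}\le\int_0^1\log\frac2u\,du=\log(2e).$$
So some choice of $\xi$ satisfies $\prod(1+b_i)\ge(2e)^{-n}\prod(1+a_i)$. As $\sqrt{4e}<4$, the lemma follows. $\square$

A real polynomial is *real stable* if it does not vanish when all its variables lie in the open upper half-plane. The elementary symmetric polynomials $\mathsf e_k$ are real stable, and so are products of real stable polynomials.

We use the following inequality of Anari and Oveis Gharan [1, Theorem 1.1]. Let $Q_1,Q_2$ be multilinear real stable polynomials in $m$ variables, with nonnegative coefficients $Q_1[R],Q_2[R]$ indexed by $R\subseteq[m]$. Then for every $x\in[0,1]^m$,
$$\sum_RQ_1[R]\,Q_2[R]\ \ge\ e^{-S(x)}\,\inf_{y>0}\frac{Q_1(y)}{\prod y_e^{x_e}}\ \inf_{y>0}\frac{Q_2(y)}{\prod y_e^{x_e}}.\tag{2}$$

A version of the next lemma with degrees in place of variances appears in [10]. We need the variances in order to match Lemma 6.

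**Lemma 7.** *Let $\Gamma$ be a bipartite graph and $x\in[0,1]^{E(\Gamma)}$. Suppose that $k_u=\sum_{e\ni u}x_e$ is an integer for every vertex $u$, and put $a_u=\sum_{e\ni u}x_e(1-x_e)$. Then the number of spanning subgraphs of $\Gamma$ with degrees $(k_u)$ is at least*
$$e^{S(x)}\prod_u\frac1{9\sqrt{1+a_u}}.$$

*Proof.* Discard the edges with $x_e=0$. Commit to the edges with $x_e=1$ and remove them, lowering the $k_u$ accordingly. Then delete isolated vertices. We may thus assume $0<x_e<1$ for all $e$, and $0<k_u<\deg_\Gamma u$ for all $u$.

We claim that for each $u$ and all $y>0$,
$$\mathsf e_{k_u}\big((y_e)_{e\ni u}\big)\ge\frac1{9\sqrt{1+a_u}}\prod_{e\ni u}y_e^{x_e}\exp h(x_e).\tag{3}$$
Both sides are homogeneous of degree $k_u$. So we may scale $y$ until the numbers $r_e=y_e/(1+y_e)$, $e\ni u$, sum to $k_u$.

Let $Z$ be a sum of independent Bernoulli$(r_e)$ variables over $e\ni u$. Put
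$$\kappa_e=x_e\log\frac{x_e}{r_e}+(1-x_e)\log\frac{1-x_e}{1-r_e},\qquad\kappa=\sum_{e\ni u}\kappa_e.$$
The left side of (3) equals $\mathbb P(Z=k_u)\prod_{e\ni u}(1+y_e)$. Also $1+y_e=y_e^{x_e}\exp(h(x_e)+\kappa_e)$. So (3) is equivalent to
$$e^\kappa\,\mathbb P(Z=k_u)\ge\frac1{9\sqrt{1+a_u}}.$$

Write $x_e=\sin^2\alpha$ and $r_e=\sin^2\gamma$ with $\alpha,\gamma\in(0,\pi/2)$. Jensen's inequality gives
$$\kappa_e\ge-2\log\Big(\sqrt{x_er_e}+\sqrt{(1-x_e)(1-r_e)}\Big)=-\log\cos^2(\alpha-\gamma)\ge\sin^2(\alpha-\gamma).$$
On the other hand,
$$\Big|\sqrt{r_e(1-r_e)}-\sqrt{x_e(1-x_e)}\Big|=\tfrac12|\sin2\gamma-\sin2\alpha|\le|\sin(\alpha-\gamma)|.$$
Hence $r_e(1-r_e)\le2x_e(1-x_e)+2\kappa_e$, and
$$1+\operatorname{Var}Z\le1+2a_u+2\kappa\le2(1+a_u)e^{2\kappa}.$$
Lemma 5(ii) now gives (3), because $6\sqrt2<9$.

Let $Q_1$ and $Q_2$ be the products of the polynomials $\mathsf e_{k_u}((y_e)_{e\ni u})$ over the two sides of $\Gamma$. They are multilinear and real stable, and the left side of (2) counts the required subgraphs. By (3), the product of the two infima is at least $e^{2S(x)}\prod_u(9\sqrt{1+a_u})^{-1}$. $\square$

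## 3. Proof of Theorem 3

Let $H$ be a graph on $[n]$ with all degrees even. Let $\operatorname{eo}(H)$ be its number of Eulerian orientations. Let $\operatorname{hf}(H)$ be its number of *half graphs*, that is, sets $R\subseteq H$ containing exactly half of the edges at every vertex. Put
$$w(H)=2^{|H|}\prod_{i=1}^n(1+\deg_Hi)^{-1/2}.$$
Call $H$ *good* if each of its components has an even number of edges.

Borbényi and Csikvári [3] proved that $\operatorname{hf}(H)\le\operatorname{eo}(H)$. We need a reverse inequality.

**Lemma 8.** *We have $\operatorname{eo}(H)\le8^nw(H)$. If $H$ is good, then $\operatorname{hf}(H)\ge6^{-4n}w(H)$.*

*Proof.* Orient the edges by independent fair coins. Lemma 6, with $s_{ij}=-s_{ji}$ and $a_i=\frac14\deg_Hi$, gives the first bound.

Now let $H$ be good. Call an orientation *even* if all its out-degrees are even. Its in-degrees are then even too.

There are at least $2^{|H|-n}$ even orientations. To see this, choose a rooted spanning tree in each component and orient the other edges arbitrarily. Working from the leaves, orient each tree edge so that its child endpoint gets even out-degree. Each root then has even out-degree as well, because the out-degrees in a component sum to its number of edges.

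Given an even orientation $\tau$, form the bipartite graph on the vertices $i^+,i^-$, $i\in[n]$, with an edge $i^+j^-$ for each arc $i\to j$. All its degrees are even, so Lemma 7 applies with $x\equiv\frac12$. It gives at least
$$81^{-n}\,2^{|H|}\prod_i(1+\deg_Hi)^{-1}$$
sets $R\subseteq H$ containing exactly half of the out-arcs and half of the in-arcs at every vertex. In total there are at least $162^{-n}w(H)^2$ such pairs $(\tau,R)$.

In each pair, $R$ is a half graph. Reversing the arcs of $R$ turns $\tau$ into an orientation $\tau'$ in which vertex $i$ has out-degree
$$\tfrac12\deg^+_\tau i+\tfrac12\deg^-_\tau i=\tfrac12\deg_Hi.$$
So $\tau'$ is Eulerian. The map $(\tau,R)\mapsto(\tau',R)$ is injective, and therefore
$$\operatorname{eo}(H)\operatorname{hf}(H)\ge162^{-n}w(H)^2.$$
The first bound finishes the proof, since $8\cdot162=6^4$. $\square$

Let $\mathcal P$ be the set of pairs $(I,H)$ of edge-disjoint graphs on $[n]$ with $2\deg_Ii+\deg_Hi=2d_i$ for all $i$.

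A digraph counted by $D(d)$ consists of a graph $I$ of 2-cycles together with an Eulerian orientation of a graph $H$, where $(I,H)\in\mathcal P$. An ordered pair of graphs with degrees $d$ is specified by its intersection $I$, its symmetric difference $H$, and a half graph of $H$. Hence
$$D(d)=\sum_{(I,H)\in\mathcal P}\operatorname{eo}(H),\qquad N(d)^2=\sum_{(I,H)\in\mathcal P}\operatorname{hf}(H).\tag{4}$$

Let $\mathcal P_0\subseteq\mathcal P$ consist of the pairs with $H$ good. The switch in the next proof is Mehrdad's [10], where it costs a factor $(8M^2)^{n/6}$. We observe that all the switches can be undone from $O(n)$ bits of information.

**Lemma 9.** $\displaystyle\sum_{(I,H)\in\mathcal P}w(H)\le5^n\sum_{(I,H)\in\mathcal P_0}w(H)$.

*Proof.* Let $(I,H)\in\mathcal P$. The number $|H|=2M-2|I|$ is even. So the components of $H$ with an odd number of edges can be grouped into pairs.

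Let $H_1,H_2$ be one such pair. Each is an edge-disjoint union of cycles, so each contains an odd cycle. List the vertices of these two cycles periodically as $(u_t)_{t\in\mathbb Z}$ and $(z_t)_{t\in\mathbb Z}$.

The sequence $\mathbf 1\{u_tz_t\in I\}$ has an odd period, namely the product of the two cycle lengths. So two consecutive terms are equal. This gives cycle edges $uu'\in H_1$ and $zz'\in H_2$ such that $uz$ and $u'z'$ are either both in $I$ or both outside $I$. Neither is in $H$, since they join different components.

Every pair of vertices has one of three states: in $I$, in $H$, or in neither. Exchange the states of $uu'$ and $uz$, and exchange the states of $zz'$ and $u'z'$. This preserves all degrees in $I$ and in $H$, and hence preserves $w(H)$. Since $uu'$ and $zz'$ lay on cycles, it merges $H_1$ and $H_2$ into one component, which has an even number of edges.

Do this for every pair of odd components. The operations involve disjoint sets of vertices and produce some $(I',H')\in\mathcal P_0$. In each operation label $u,u',z,z'$ by $1,2,3,4$, and label all other vertices $0$.

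Each merged component of $H'$ contains each nonzero label exactly once, and the other components contain none. So $(I',H')$ and the labelling determine all the exchanges, and hence determine $(I,H)$. There are at most $5^n$ labellings. $\square$

*Proof of Theorem 3.* Put $\Pi=\prod_i(1+\sigma_i^2)^{-1/2}$. Lemmas 4 and 6 give
$$N(d)e^{-S(p)}=\pi(d)\le4^n\Pi.$$
By (4) and Lemmas 8 and 9,
$$D(d)\le8^n\sum_{\mathcal P}w(H)\le40^n\sum_{\mathcal P_0}w(H)\le(40\cdot6^4)^nN(d)^2.$$
Apply Lemma 7 to the bipartite graph with edges $i^+j^-$, $i\ne j$, and weights $p_{ij}$. This gives $D(d)\ge81^{-n}e^{2S(p)}\Pi^2$. Since $40\cdot 6^4<228^2$, we obtain
$$9^{-n}e^{S(p)}\Pi\le\sqrt{D(d)}\le228^nN(d)\le912^ne^{S(p)}\Pi.$$
All the assertions follow. $\square$

## 4. Proof of Theorem 1

Let $\mu$ and $\nu$ be the laws of $B$ and $G$. By Lemma 4, both graphs agree with $p$ outside $F$. So we regard $\mu$ and $\nu$ as measures on $\Omega=\{0,1\}^F$, where $\mu$ has full support.

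Let $T_\varepsilon$ be the Markov kernel that selects each coordinate $e$ independently with probability $\varepsilon$ and resamples it from Bernoulli$(p_e)$. It is reversible with respect to $\mu$.

The density of $\nu$ with respect to $\mu$ can be as large as $e^{cn\log n}$. Noise removes the logarithm.

**Lemma 10.** *For $0<\varepsilon\le1$ and all $x\in\Omega$,*
$$(\nu T_\varepsilon)(x)\le(C/\sqrt\varepsilon)^n\mu(x).$$

*Proof.* By Lemma 4 and reversibility,
$$\frac{(\nu T_\varepsilon)(x)}{\mu(x)}=\frac{T_\varepsilon(x,\{\deg=d\})}{\pi(d)}.$$
Under $T_\varepsilon(x,\cdot)$ the coordinates are independent, with means $(1-\varepsilon)x_e+\varepsilon p_e$. By concavity of $t(1-t)$, their variances are at least $\varepsilon v_e$. Lemma 6 therefore bounds the numerator by
$$4^n\prod_i(1+\varepsilon\sigma_i^2)^{-1/2}\le4^n\varepsilon^{-n/2}\Pi.$$
By Theorem 3, the denominator is at least $c^n\Pi$. $\square$

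For probability measures $\rho,\rho'$ on $\Omega$, let $\mathsf d(\rho,\rho')$ be the least expected Hamming distance over all their couplings. The next proof adapts the semigroup argument of Otto and Villani [12] to the cube.

**Lemma 11.** *Let $\rho$ be a probability measure on $\Omega$. Let $\varphi_t$ be the density of $\rho T_{1-e^{-t}}$ with respect to $\mu$, and put $K(t)=\mathbb E_\mu[\varphi_t\log\varphi_t]$. If $K(t)\le Lt^{-1/2}$ for $0<t\le1$, then*
$$\mathsf d(\rho,\mu)\le8\sqrt{LV}+32L.$$

*Proof.* Put $\omega=\mathsf d(\rho,\mu)$, and take expectations under $\mu$. For a function $g$, let $g^{e,1}$ and $g^{e,0}$ be obtained by setting coordinate $e$ to $1$ and to $0$. Put $\partial_eg=g^{e,1}-g^{e,0}$, and let $\mathbb E_e$ denote averaging over coordinate $e$.

For $t>0$ we have $\varphi_t>0$ and $\frac d{dt}\varphi_t=\sum_e(\mathbb E_e\varphi_t-\varphi_t)$. Hence
$$-\frac d{dt}\mathbb E[g\varphi_t]=\sum_ev_e\mathbb E[\partial_eg\,\partial_e\varphi_t],\qquad J(t):=-K'(t)=\sum_ev_e\mathbb E[\partial_e\varphi_t\,\partial_e\log\varphi_t].$$
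By Kantorovich duality, $\omega$ is the supremum of $\mathbb E[g\varphi_0]-\mathbb Eg$ over functions with $|\partial_eg|\le1$ for all $e$. Since $\varphi_t\to1$ as $t\to\infty$,
$$\omega\le\int_0^\infty\sum_ev_e\mathbb E|\partial_e\varphi_t|\,dt.\tag{5}$$

Let $q_e(t)$ be the mean of coordinate $e$ under $\rho T_{1-e^{-t}}$. Then
$$\sum_e|q_e(t)-p_e|=e^{-t}\sum_e|q_e(0)-p_e|\le\omega.$$
Also $\mathbb E\varphi_t^{e,1}=q_e/p_e$ and $\mathbb E\varphi_t^{e,0}=(1-q_e)/(1-p_e)$, so
$$v_e\mathbb E[\varphi_t^{e,1}+\varphi_t^{e,0}]=q_e(1-p_e)+p_e(1-q_e)\le2v_e+|q_e-p_e|.$$
For $a,b>0$ we have $(a-b)^2\le\frac{a+b}2(a-b)(\log a-\log b)$. The Cauchy–Schwarz inequality therefore gives
$$\sum_ev_e\mathbb E|\partial_e\varphi_t|\le\sqrt{(V+\omega/2)\,J(t)}.\tag{6}$$

It remains to integrate $\sqrt J$. Tensorization of entropy for product measures, followed by Jensen's inequality, gives
$$K(t)\le\sum_e\mathbb E\big[\varphi_t(\log\varphi_t-\log\mathbb E_e\varphi_t)\big]\le\sum_e\mathbb E\big[\varphi_t(\log\varphi_t-\mathbb E_e\log\varphi_t)\big]=J(t).$$
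So $K(t)\le Le^{-(t-1)}$ for $t\ge1$.

By Cauchy–Schwarz and $K\ge0$, we have $\int_a^b\sqrt J\le\sqrt{(b-a)K(a)}$. Apply this on the intervals $[2^{-k},2^{1-k}]$ and $[k,k+1]$ for $k\ge1$. It gives
$$\int_0^\infty\sqrt{J(t)}\,dt\le\sqrt L\sum_{k\ge1}\big(2^{-k/4}+e^{-(k-1)/2}\big)\le8\sqrt L.$$
With (5) and (6), this yields $\omega^2\le64LV+32L\omega$, and the lemma follows. $\square$

*Proof of Theorem 1.*

**The coupling.** Let $\mathcal A,\mathcal B\subseteq\Omega$ satisfy $\nu(\mathcal A)\ge e^{-n}$ and $\mu(\mathcal B)\ge e^{-n}$. Then $\nu(\cdot\mid\mathcal A)\le e^n\nu$ and $\mu(\cdot\mid\mathcal B)\le e^n\mu$.

Let $\rho$ be either of these conditional measures. For $0<t\le1$ we have $1-e^{-t}\ge t/2$. Lemma 10 in the first case, and $\mu T_\varepsilon=\mu$ in the second, give $\varphi_t\le(C/\sqrt t)^n$. So Lemma 11 applies with $L=Cn$.

By the triangle inequality, the two conditional measures are at distance at most $r:=C(\sqrt{nV}+n)$. In particular, some point of $\mathcal A$ is within Hamming distance $r$ of some point of $\mathcal B$.

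Now let $\mathcal A$ be arbitrary, and let $\mathcal A^r$ be its closed $r$-neighbourhood. Taking $\mathcal B=\Omega\setminus\mathcal A^r$ shows that $\nu(\mathcal A)<e^{-n}$ or $\mu(\mathcal B)<e^{-n}$. In both cases,
$$\nu(\mathcal A)\le\mu(\mathcal A^r)+e^{-n}.$$
By Strassen's theorem [14], this inequality for all $\mathcal A$ is equivalent to the existence of a coupling with $\mathbb P(|G\triangle B|>r)\le e^{-n}$.

**The cut norm.** Let $A_B$ be the adjacency matrix of $B$. The sum of $A_B-P$ over a fixed rectangle is a sum of independent centred variables, each bounded by $2$, with total variance at most $4V$. Bernstein's inequality and a union bound over the $4^n$ rectangles give $\|A_B-P\|_{\rm cut}\le C(\sqrt{nV}+n)$ with probability at least $1-e^{-n}$. Now use $\|A-A_B\|_{\rm cut}\le2|G\triangle B|$.

**The operator norm.** Fix a unit vector $z$ and put $\ell(x)=2\sum_{i<j}z_iz_j(x_{ij}-p_{ij})$. Then $\ell(G)=z^{\mathsf T}(A-P)z$.

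Let $G'$ be obtained from $G$ by one step of $T_{1/2}$, so that $\mathbb E[\ell(G')\mid G]=\ell(G)/2$. Jensen's inequality, Lemma 10 and Hoeffding's lemma give, for every real $\lambda$,
$$\mathbb Ee^{\lambda\ell(G)/2}\le\mathbb Ee^{\lambda\ell(G')}\le C^n\,\mathbb Ee^{\lambda\ell(B)}\le C^ne^{\lambda^2/4}.$$
Hence $\mathbb P(|\ell(G)|>s)\le2C^ne^{-s^2/4}$.

The unit sphere has a $\frac14$-net of size at most $9^n$, and $\|A-P\|_{\rm op}$ is at most twice the maximum of $|z^{\mathsf T}(A-P)z|$ over this net. A union bound, with $s$ a large multiple of $\sqrt n$, finishes the proof. $\square$

## 5. Proof of Theorem 2

The stability estimates in [4] require bounded parameters $\beta$. The following one does not. It is analogous to the fact that an acyclic flow of value $k$ in a simple unit-capacity graph uses $O(n\sqrt k)$ edges; see [9].

**Lemma 12.** *Any logistic graphons $U,U'$ satisfy*
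$$\|U-U'\|_1\le4\|\deg U-\deg U'\|_1^{1/2}.$$

*Proof.* Write $U=U_\beta$ and $U'=U_{\beta'}$. Put $\gamma=\beta-\beta'$ and $\delta=\|\deg U-\deg U'\|_1$.

Order $[0,1]$ by the value of $|\gamma|$, breaking ties by the usual order. Let $r(x)$ be the measure of the set of points preceding $x$. Then $r$ is uniformly distributed on $[0,1]$. Put $\chi(x)=r(x)$ if $\gamma(x)\ge0$, and $\chi(x)=-r(x)$ otherwise.

The difference $U(x,y)-U'(x,y)$ has the sign of $\gamma(x)+\gamma(y)$. When this sum is nonzero, $\chi(x)+\chi(y)$ is zero or has the same sign. Indeed, passing from $\gamma$ to $\chi$ preserves signs and the order of absolute values. Therefore
$$\begin{aligned}\iint|U-U'|\,|\chi(x)+\chi(y)|&=\iint(U-U')\big(\chi(x)+\chi(y)\big)\\&=2\int\chi\cdot(\deg U-\deg U')\le2\delta.\end{aligned}$$
Now $|\chi(x)+\chi(y)|\ge|r(x)-r(y)|$, and the set where $|r(x)-r(y)|\le s$ has measure at most $2s$. Hence $\|U-U'\|_1\le2s+2\delta/s$ for every $s>0$. Take the infimum over $s$. $\square$

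**Lemma 13.**

*(i) For every graphon $W$ there are logistic graphons $U_k$ with $\deg U_k\to\deg W$ in $L^1$ and $S(U_k)\ge S(W)$.*

*(ii) For every graphical $d$, the array $p$ is a limit of arrays $(\psi(\beta_i+\beta_j))_{i<j}$ with $\beta\in\mathbb R^n$.*

*Proof.* We use the inequality $\log(1+e^s)-st\ge h(t)$, which is an equality when $t=\psi(s)$.

(i) Put $f=\deg W$. For $\beta\in L^2[0,1]$ define
$$\Psi(\beta)=\iint\log\big(1+e^{\beta(x)+\beta(y)}\big)-2\int\beta f.$$
The inequality gives $\Psi(\beta)\ge S(W)\ge0$.

For $\eta>0$, the functional $\Psi(\beta)+\eta\|\beta\|_2^2$ is convex, continuous and coercive. So it has a minimizer $\beta$, and the first-order condition is $\deg U_\beta=f-\eta\beta$.

Comparison with the zero function gives $\eta\|\beta\|_2^2\le\log2$. Hence $\|\deg U_\beta-f\|_2\le\sqrt{\eta\log2}$. By the equality case above,
$$S(U_\beta)=\Psi(\beta)+2\int\beta\,(f-\deg U_\beta)=\Psi(\beta)+2\eta\|\beta\|_2^2\ge S(W).$$
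Let $\eta\to0$.

(ii) Define instead $\Psi(\beta)=\sum_{i<j}\log(1+e^{\beta_i+\beta_j})-\sum_i\beta_id_i$, so that $\Psi\ge S(p)$. Let $\beta$ minimize $\Psi(\beta)+\frac\eta2|\beta|^2$ on $\mathbb R^n$.

As in (i), the array $x_{ij}=\psi(\beta_i+\beta_j)$ has degrees $d-\eta\beta$, which tend to $d$ as $\eta\to0$. Its entropy is $\Psi(\beta)+\eta|\beta|^2\ge S(p)$. So every limit point lies in $\mathcal K(d)$ and has entropy at least $S(p)$. It therefore equals $p$. $\square$

*Proof of Theorem 2.*

(a) Let $\mathcal L$ be the $L^1$-closure of the logistic graphons. Lemma 12 extends to $\mathcal L$ by continuity. In particular, an element of $\mathcal L$ is determined by its degree function.

Let $W$ be any graphon with degree function $f$. The graphons $U_k$ of Lemma 13(i) form a Cauchy sequence by Lemma 12. Their limit $W_f\in\mathcal L$ has degree function $f$, so it does not depend on the choice of $W$.

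Entropy is continuous in $L^1$, so $S(W_f)\ge S(W)$. Thus $W_f$ maximizes entropy, and it is the only maximizer by strict concavity.

The Hölder bound is Lemma 12 on $\mathcal L$. If $f_k\in\mathcal D$ and $f_k\to f$, then the $W_{f_k}$ form a Cauchy sequence whose limit has degree function $f$. So $\mathcal D$ is closed.

(b) The diagonal blocks of the $n\times n$ grid have total measure $1/n$. So Lemma 13(ii) gives a logistic step graphon $U$ with $\|U-W_P\|_1\le2/n$. Then $\|\deg U-f_d\|_1\le2/n$, and (a) gives
$$\|W_P-W_f\|_1\le\frac2n+4\sqrt{\frac2n}+4\|f_d-f\|_1^{1/2}.\tag{7}$$
Since $V\le n^2$, Theorem 1 gives
$$\|W_G-W_P\|_\square=n^{-2}\|A-P\|_{\rm cut}\le Cn^{-1/2}$$
with probability at least $1-2e^{-n}$. As $\|\cdot\|_\square\le\|\cdot\|_1$, adding the two bounds proves (b).

(c) The limit $f$ lies in $\mathcal D$ because $\mathcal D$ is closed. So (b) and the Borel–Cantelli lemma give $\|W_{G_n}-W_f\|_\square\to0$ almost surely.

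For the last assertion, relabel the vertices so that the degrees decrease. Weak convergence of distributions on $[0,1]$ implies $L^1$ convergence of their quantile functions, so the $f_{d^n}$ converge. Conversely, the moments of the empirical degree distribution are the homomorphism densities of stars, so they converge whenever $G_n$ does. $\square$

## 6. Optimality

**Edit distance.** Put $Z_i=\deg_Bi-d_i$. Under any coupling, $2|G\triangle B|\ge\sum_i|Z_i|$. We have $\mathbb EZ_i^2=\sigma_i^2$ and $\mathbb EZ_i^4\le3\sigma_i^4+\sigma_i^2$. When $\sigma_i\ge1$, Hölder's inequality gives
$$\mathbb E|Z_i|\ge\frac{(\mathbb EZ_i^2)^{3/2}}{(\mathbb EZ_i^4)^{1/2}}\ge\frac{\sigma_i}2.$$
So every coupling satisfies
$$\mathbb E|G\triangle B|\ge\frac14\sum_{i:\,\sigma_i\ge1}\sigma_i.\tag{8}$$
The coupling of Theorem 1 has $\mathbb E|G\triangle B|\le C(\sqrt{nV}+n)$, since $n^2e^{-n}\le1$.

**Cut norm.** Let $X$ be an $n\times n$ matrix with rows $X_i$, and let $y$ be a uniformly random sign vector. Khintchine's inequality gives
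$$4\|X\|_{\rm cut}\ge\mathbb E\|Xy\|_1\ge c\sum_i\|X_i\|_2\ge cn^{-1/2}\sum_{i,j}|X_{ij}|.\tag{9}$$

**Every density.** Let $d$ be $k$-regular with $2\le k\le(n-1)/2$. Then $p_e=k/(n-1)$ and $k/2\le\sigma_i^2\le k$. Every row of $A-P$ has Euclidean norm $\sigma_i$. So (8) and (9) give lower bounds of order
$$n\sqrt k\asymp\sqrt{nV}+n\asymp\sqrt{nM}.$$
These match Theorem 1. Taking $k$ fixed shows that the condition $M/n\to\infty$ cannot be dropped if the error is to be $o(M)$.

**Every nondegenerate dense limit.** Suppose that $f_{d^n}\to f$ in $L^1$ and that $\theta:=\iint W_f(1-W_f)>0$. This includes every sequence covered by [4].

By (7), $2V/n^2\to\theta$. Since $\sigma_i\le\sqrt n$, the right side of (8) is at least $\frac14(2V/\sqrt n-n)$. Since $|A_{ij}-p_{ij}|\ge v_{ij}$, inequality (9) gives
$$n\|A-P\|_{\rm op}\ge\|A-P\|_{\rm cut}\ge cV/\sqrt n.$$
So all three bounds of Theorem 1 have the correct order along every such sequence.

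Now replace $P$ by the matrix of averages of $W_f$ over the cells of the $n\times n$ grid. Then (9) and the concavity of $t(1-t)$ give
$$\|W_G-W_f\|_\square\ge c\,\theta\,n^{-1/2}.$$
So the rate $n^{-1/2}$ in Theorem 2(b) is optimal for each such $f$.

**The Hölder exponent.** The logistic graphons $U^\varepsilon(x,y)=\psi((1-x-y)/\varepsilon)$ converge in $L^1$ to $U^0=\mathbf 1\{x+y<1\}$. So all of them, including $U^0$, lie in $\mathcal L$. Direct integration gives
$$\deg U^\varepsilon(x)-\deg U^0(x)=\varepsilon\log\big(1+e^{-(1-x)/\varepsilon}\big)-\varepsilon\log\big(1+e^{-x/\varepsilon}\big),$$
which has $L^1$ norm at most $2\varepsilon^2$. On the other hand, as $\varepsilon\to0$,
$$\frac1\varepsilon\iint(U^0-U^\varepsilon)\sin\frac{1-x-y}\varepsilon\,dx\,dy\ \longrightarrow\ 2\int_0^\infty\frac{\sin s}{1+e^s}\,ds>0.$$
The sine factor is a sum of two products $a(x)b(y)$ with $|a|,|b|\le1$. Hence $\|U^\varepsilon-U^0\|_\square\ge c\varepsilon$ for small $\varepsilon$. So the exponent $\frac12$ in Theorem 2(a) cannot be increased, even if the distance between the graphons is measured in cut norm.

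**What remains open.** When the $\sigma_i$ are very unequal, $\sum_i\sigma_i$ can be much smaller than $\sqrt{nV}$. I do not know whether Theorem 1 holds with $\sum_i\sigma_i$ in place of $\sqrt{nV}$. The finer conjecture $N(d)\ge cM^{-1/4}\sqrt{D(d)}$ mentioned in [10] is also not settled here.

## References

1. N. Anari and S. Oveis Gharan, *A generalization of permanent inequalities and applications in counting and optimization*, STOC 2017; arXiv:1702.02937.
2. A. Barvinok and J. A. Hartigan, *The number of graphs and a random graph with a given degree sequence*, Random Structures Algorithms 42 (2013); arXiv:1003.0356.
3. M. Borbényi and P. Csikvári, *Counting degree-constrained subgraphs and orientations*, Discrete Math. 343 (2020).
4. S. Chatterjee, P. Diaconis and A. Sly, *Random graphs with a given degree sequence*, Ann. Appl. Probab. 21 (2011), 1400–1435.
5. J. N. Darroch, *On the distribution of the number of successes in independent trials*, Ann. Math. Statist. 35 (1964).
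6. P. Gao, M. Isaev and B. D. McKay, *Sandwiching random regular graphs between binomial random graphs*, arXiv:1906.02886.
7. P. Gao and Y. Ohapkin, *Embedding theorems for random graphs with specified degrees*, arXiv:2302.09729.
8. M. Isaev and B. D. McKay, *Complex martingales and asymptotic enumeration*, arXiv:1604.08305.
9. D. R. Karger and M. S. Levine, *Finding maximum flows in undirected graphs seems easier than bipartite matching*, STOC 1998.
10. B. Mehrdad, *Graphs versus loopless digraphs with a given degree sequence, and convergence of uniformly random graphs at every density*, arXiv:2611.02191.
11. B. Mehrdad, *An $L\log L$ theory of sparse graph convergence*, arXiv:2611.02187.
12. F. Otto and C. Villani, *Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality*, J. Funct. Anal. 173 (2000).
13. J. Radhakrishnan, *An entropy proof of Bregman's theorem*, J. Combin. Theory Ser. A 77 (1997).
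14. V. Strassen, *The existence of probability measures with given marginals*, Ann. Math. Statist. 36 (1965).
15. K. Tikhomirov and P. Youssef, *The spectral gap of dense random regular graphs*, Ann. Probab. 47 (2019).
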